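# Nonlinear dynamics of skyrmion strings at finite slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an equation of motion for a slowly bent skyrmion string from the three-dimensional Landau–Lifshitz equation, with error bounds. The derivation uses no trial shape for the core and no expansion in the slope. The nonlinearity is fixed by the energy of a straight tilted string. The equation holds on the full nonlinear time scale, at all slopes up to the loss of stability of that straight string. For fields $H\ge2H_{c2}$ we prove that this range of slopes is nonempty and that the nonlinearity is focusing at small slope, a sign previously known from numerical work. We obtain the instability band of helical waves and a family of solitons at finite slope. The focusing nonlinear Schrödinger equation follows as a controlled limit.

## I. Introduction

In a bulk chiral magnet a skyrmion [1] extends into a string, which guides spin waves [2,3]. Linear flexural modes of strings in films were recently found in Ref. [4].

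The nonlinear theory is due to Kravchuk *et al.* [5] and Kravchuk [6]. These works keep the string position as the only variable and expand the energy to fourth order in the slope. Reference [6] reduces the resulting model to the nonlinear Schrödinger equation (NLSE), and confirms its cnoidal waves, solitons and breathers by simulations. Three questions remain open there:

- The neglect of the other magnon modes is an assumption, with no estimate of the error.
- The slope must be small.
- At finite field, the focusing sign is obtained numerically.

Rigorous results for this model concern the planar skyrmion. Its stability at large field was proved in Ref. [7]. Recently Duan [8] and Li [9] proved its global minimality by a calibration; see Ref. [10] for the anisotropic case. Filament equations for Gross–Pitaevskii vortices are studied rigorously in Refs. [11,12], but that theory does not apply to a chiral magnet.

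Here we address the three questions in the long-wave regime. Section II states the equation of motion and its range of validity. Sections III and IV treat helical waves, solitons and the NLSE limit. The proofs are in the Appendices.

## II. Tilted string and equation of motion

We use the model and units of Ref. [6], with $h=H/H_{c2}>1$ and $\mathbf e=\hat{\mathbf z}$:

$$
E=\tfrac12\langle \mathbf m-\mathbf e,\mathcal A(\mathbf m-\mathbf e)\rangle,\qquad \mathcal A=-\Delta+2\nabla\times{}+h,\qquad \partial_t\mathbf m=\mathbf m\times\mathcal A(\mathbf m-\mathbf e). \tag{1}
$$

Here $\langle\cdot,\cdot\rangle$ is the $L^2$ product over the magnet, $(\cdot,\cdot)$ is the product over a cross-section $z=\text{const}$, and $\|\cdot\|_k$ is the Sobolev norm $H^k$. We write $\lesssim$ for inequalities whose constants do not depend on the small parameter.

The vertical string $\mathbf m_0$ has charge $-1$, azimuth $\phi=\chi+\pi/2$ in polar coordinates $(\rho,\chi)$, and polar angle $\theta(\rho)$ with

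$$
\theta''+\frac{\theta'}{\rho}-\frac{\sin\theta\cos\theta}{\rho^2}+\frac{2\sin^2\theta}{\rho}-h\sin\theta=0,\qquad \theta(0)=\pi,\quad\theta(\infty)=0. \tag{2}
$$

We use two known facts about it. First, Eq. (2) has a regular solution with $\theta'<0$ on $[0,\infty)$, which decays exponentially with $-\theta'/\theta\to\sqrt h$ [8,9]. Second, for $h\ge16/9$ the planar Hessian at $\mathbf m_0$ is coercive in $H^1$ modulo translations [9, Corollary 1.2].

A straight string of slope $\mathbf p\in\mathbb R^2$ is a static solution $\mathbf M_{\mathbf p}(\mathbf y)$, where $\mathbf y=\mathbf x_\perp-\mathbf pz$. In the coordinates $(\mathbf y,z)$ the derivative $\partial_z$ in $\mathcal A$ becomes $D=\partial_z-\mathbf p\cdot\nabla$. From now on $\nabla$ and $\partial_j$ act on $\mathbf y$. The implicit function theorem continues $\mathbf m_0$ to a smooth, rotationally covariant family $\mathbf M_{\mathbf p}$.

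Let $4\pi\mathcal E$ be the energy of $\mathbf M_{\mathbf p}$ per unit of $z$. It depends on $p=|\mathbf p|$ only. We define

$$
\sigma(p)=\frac{\mathcal E'(p)}{p}=a_1-b_1p^2+O(p^4),\qquad K(p)=\mathcal E''(p). \tag{3}
$$

Write a perturbation tangent to $\mathbf n=\mathbf M_{\mathbf p}$ as a displacement plus a deformation:

$$
\mathbf u=\xi_j(z)\,\partial_j\mathbf n+\mathbf u_\perp,\qquad(\mathbf n\times\partial_j\mathbf n,\mathbf u_\perp)=0. \tag{4}
$$

Put $\lambda=\mathbf n\cdot\mathcal A(\mathbf n-\mathbf e)$. We call the string *stable* if its second variation obeys

$$
\langle\mathbf u,(\mathcal A-\lambda)\mathbf u\rangle\gtrsim\|\partial_z\xi\|_0^2+\|\mathbf u_\perp\|_1^2 . \tag{5}
$$

Let $p<p_*$ be the largest disk on which the family exists and is stable. On this disk $\sigma>0$ and $K>0$ (Appendix C).

**Result 1.** *For $h\ge2$ one has $p_*>0$ and*

$$
a_1>1-\frac1{h^2},\qquad b_1>\frac12\Big(1-\frac4{h^2}\Big)\ge0. \tag{6}
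$$

The proof is in Appendices A–C. At $h=2.16$, the field of the main FeGe simulations in Refs. [5,6], Eq. (6) gives $a_1>0.78$ and $b_1>0.07$. The values reported in Ref. [5] are $0.903$ and $0.467$.

Now consider a string $\mathbf x_\perp=\varepsilon^{-1}\mathbf X(Z,T)$, with $Z=\varepsilon z$ and $T=\varepsilon^2t$. Its curvature is of order $\varepsilon$, while its slope $\partial_Z\mathbf X$ stays finite as $\varepsilon\to0$. For $\psi=X_1+iX_2$ the equation of motion is

$$
i\partial_T\psi+\partial_Z\big[\sigma(|\partial_Z\psi|)\,\partial_Z\psi\big]=0. \tag{7}
$$

**Result 2.** *Let $h\ge2$, or more generally let $h>1$ and let $\mathbf m_0$ satisfy (5). Let $\mathbf X$ solve Eq. (7) for $0\le T\le T_0$, with $Z$ on the line or on a circle. Assume that $\mathbf X$ is smooth with values in every $H^k$, and that $\sup|\partial_Z\mathbf X|<p_*$.*

*Then there is a smooth function $\mathbf X^{(1)}(Z,T)$, vanishing at $T=0$, with the following property. For each $N\ge16$ and all small $\varepsilon$ there is a texture $\mathbf n^\varepsilon$ such that*

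$$
\sup_{\mathbf x,\;t\le T_0/\varepsilon^2}\Big|\mathbf n^\varepsilon-\mathbf M_{\partial_Z\mathbf X}\big(\mathbf x_\perp-\varepsilon^{-1}\mathbf X-\mathbf X^{(1)}\big)\Big|\lesssim\varepsilon . \tag{8}
$$

*Every smooth initial state with $\|\mathbf m(0)-\mathbf n^\varepsilon(0)\|_5\le\varepsilon^N$ generates a unique classical solution of Eq. (1) up to $t=T_0/\varepsilon^2$, and*

$$
\sup_{t\le T_0/\varepsilon^2}\|\mathbf m-\mathbf n^\varepsilon\|_5\lesssim\varepsilon^{N-6}. \tag{9}
$$

The proof is in Appendices D and E. Thus the string can move over a distance $1/\varepsilon$ without breaking, and its core is everywhere that of the straight string with the local slope. The shift $\mathbf X^{(1)}$ solves a linear equation. It contains the corrections with one more derivative, such as the nonreciprocal terms of Ref. [6].

Truncating $\sigma$ after $b_1$ gives the model of Ref. [5]. An energy proportional to the length, $\mathcal E\propto\sqrt{1+p^2}$, would give the local induction equation for vortex filaments [13,14].

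## III. Helical wave

Equation (7) has the solution

$$
\psi=\mathcal Re^{i(kZ-\omega T)},\qquad\omega=k^2\sigma(p),\qquad p=|k|\mathcal R<p_* . \tag{10}
$$

To study its stability, multiply $\partial_Z\psi$ by $1+u_1+iu_2$ with small real $u_1,u_2$. The flux $\sigma\partial_Z\psi$ is then multiplied by $1+(K/\sigma)u_1+iu_2$. Linearizing the $Z$-derivative of Eq. (7) gives

$$
\begin{aligned}
(\partial_T+2kK\partial_Z)u_1&=-\sigma\partial_Z^2u_2,\\
(\partial_T+2k\sigma\partial_Z)u_2&=\big[K\partial_Z^2+k^2(\sigma-K)\big]u_1 .
\end{aligned}
$$

For $u_{1,2}\propto e^{i(qZ-\tilde\omega T)}$ we find

$$
\tilde\omega=kq(\sigma+K)\pm|q|\sqrt{K\big[\sigma q^2-(\sigma-K)k^2\big]} . \tag{11}
$$

Hence the helix is linearly unstable if and only if $K<\sigma$, that is, $\sigma'(p)<0$. The unstable band and the largest growth rate are

$$
q^2<k^2\Big(1-\frac K\sigma\Big),\qquad\varkappa_{\max}=\frac{k^2}{2}(\sigma-K)\sqrt{\frac K\sigma}. \tag{12}
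$$

At small slope $\sigma-K\simeq2b_1p^2$, and Eq. (12) reduces to the long-wave band and rate of Ref. [6]. By Result 1, the instability holds on a nonempty interval of slopes for every $h\ge2$. For $\mathcal E\propto\sqrt{1+p^2}$, Eq. (12) is Betchov's criterion [13].

## IV. Solitons and weakly nonlinear dynamics

### A. Solitons of finite slope

We use two first integrals, as was done for the quartic model in Ref. [5]. Put $\psi=e^{i\Omega T}\varphi(Z-VT)$ with $\Omega>0$, so that $(\sigma\varphi')'-iV\varphi'-\Omega\varphi=0$. Write $\varphi=\mathcal Re^{i\Phi}$ and $p=|\varphi'|$. For a localized wave, multiplication by $\bar\varphi'$ and by $\bar\varphi$ gives

$$
\tfrac12\Omega\mathcal R^2=\mathcal W(p)\equiv\int_0^p\tilde pK(\tilde p)\,d\tilde p,\qquad\Phi'=\frac V{2\sigma(p)} .
$$

Since $p^2=\mathcal R'^2+\mathcal R^2\Phi'^2$, we obtain

$$
\mathcal R'^2=p^2\Big[1-\frac{V^2}{4\Omega\,\mathcal G(p)}\Big],\qquad\mathcal G=\frac{\sigma^2p^2}{2\mathcal W}. \tag{13}
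$$

Take any $p_m<p_*$ such that $\sigma'<0$ on $(0,p_m]$. Because $2\,d\mathcal W=\sigma^{-1}d(\sigma^2p^2)$, the function $1/\mathcal G$ is a running average of the increasing function $1/\sigma$. Hence $\mathcal G'<0$.

Choose $V^2=4\Omega\,\mathcal G(p_m)$. The right side of Eq. (13), as a function of $\mathcal R$, then has a double zero at $p=0$ and a simple zero at $p_m$, and is positive in between. The quadrature gives a smooth, exponentially localized soliton of maximal slope $p_m$.

For small $p_m$ this is the sech soliton of Refs. [5,6]. By Result 2, for small $\varepsilon$ the Landau–Lifshitz dynamics follows each of these solitons over any fixed number of its widths.

### B. Nonlinear Schrödinger limit

**Result 3.** *Let $h\ge2$. Let $A(\zeta,\tau)$, $0\le\tau\le\tau_0$, be a periodic or decaying solution, lying in every $H^k$, of the focusing NLSE*

$$
i\partial_\tau A+a_1\partial_\zeta^2A+b_1|A|^2A=0 .
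$$

*For small $\delta$, commensurate with the carrier in the periodic case, Eq. (7) has a smooth solution*

$$
\psi=\delta\,A\big(\delta(Z-2a_1T),\delta^2T\big)e^{i(Z-a_1T)}+O(\delta^2),\qquad0\le T\le\tau_0/\delta^2. \tag{14}
$$

*Result 2 applies to this solution for $\varepsilon<\varepsilon_0(\delta)$.*

The proof is in Appendix F. This realizes the cnoidal waves and solitons of Ref. [6] in the full dynamics. It also covers the Akhmediev breather [15], which is spatially periodic and emerges from a plane wave. Consequently Eq. (1) has solutions in which an arbitrarily small relative modulation of a helix grows to order one.

## V. Conclusions

The long-wave dynamics of a skyrmion string is governed by Eq. (7), with the errors (8) and (9). Its nonlinearity is determined by a static problem, the straight tilted string. For $h\ge2$, its validity on a finite range of slopes and the focusing sign are proved without numerical input.

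The results have the following limits:

- We have not computed $p_*$.
- For $1<h<2$, Result 2 assumes the stability of the vertical string, and we do not determine the sign of $b_1$.
- The initial core must be close to the prepared state $\mathbf n^\varepsilon(0)$.
- Carrier wavelengths comparable to the core size are not covered. Neither is the Ma breather, which is neither periodic nor decaying.

## Appendix A: Inequalities for the profile

In Appendices A–C we take $h\ge2$ and write

$$
s=\sin\theta,\quad c=\cos\theta,\quad U=1-c,\quad a=-\theta',\quad b=s/\rho,\quad q=a/b,\quad\langle F\rangle=\int_0^\infty F\rho\,d\rho .
$$

Equation (2) gives

$$
\rho a'=-a-cb+s\rho(2b-h),\qquad\rho b'=-b-ca,\qquad c'=sa .
$$

**(i) $0\le a-b\le1+c$.** The function $W_0=\rho^2(a^2-b^2)$ vanishes at $0$ and $\infty$, and $W_0'=2\rho^2as(2b-h)$. Where $W_0<0$, $b$ decreases, so $W_0'$ cannot pass from negative to positive. Hence $W_0\ge0$.

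Next, $Y=a-b-1-c$ vanishes at $0$ and satisfies $\rho Y'+UY=-s\rho(h+a-b)<0$. Hence $Y\le0$.

**(ii) $q^2\ge1+\rho^2$.** The function $W=\rho^2(a^2-b^2-s^2)$ vanishes at both ends, and

$$
W'=2\rho^2sab\,(2-\Phi),\qquad\Phi=\frac1a+\frac{h-c}b .
$$

If $W<0$ somewhere, there is a point with $W<0$, $\Phi=2$ and $\Phi'\le0$. We show that this is impossible.

At that point $2b=h-c+1/q>2-c$. Thus $q^2<1+s^2/b^2\le7/3$, and so $2b>5/2-c$. Since $(5/2-c)^2-2U(1-2c)=17/4+c-3c^2>0$, we get $2b^2>U(1-2c)$.

The function $a$ is nonincreasing, because

$$
-\rho a'=a-b+(1+c)(b-2U+hU/b)\ge0 .
$$

Using $q-1<s^2/2b^2$ and $1-hc\le(h-1)(1-2c)$, we find

$$
\begin{aligned}
\rho b\,\Phi'&\ge(h-1)(1+c)-(q-1)(1-hc)\\
&\ge(h-1)(1+c)\Big[1-\frac{U(1-2c)_+}{2b^2}\Big]>0 .
\end{aligned}
$$

This is a contradiction, so $W\ge0$. Near the origin this requires $\Phi(0)\le2$, so $a(0)\ge2$.

**(iii) $b>U$ and $s\rho\le\min(1+c,\,8/7)$.** Put $\gamma=\cot(\theta/2)$. Then $\gamma/\rho\to a(0)/2\ge1$ at the origin, and by (ii)

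$$
\rho\,[\ln(\gamma/\rho)]'=q-1\ge\frac{2\rho^2}{4+\rho^2}.
$$

Thus $\gamma/\rho$ increases and $\gamma\ge\rho(1+\rho^2/4)\ge\rho^2$. It follows that $b=U\gamma/\rho>U$ and $s\rho\le s\gamma=1+c$. Also $s\rho\le2\gamma^{3/2}/(1+\gamma^2)\le3^{3/4}/2<8/7$.

**(iv) $\mu^2+s^2/a^2<1$, where $\mu=(a^2+b^2-2hU)/2ab$.** Differentiation gives

$$
\rho(\mu ab)'=-(a-b)^2-2a(1+c)(b-U)<0,
$$

so $\mu>0$. By l'Hôpital's rule $\mu\to1/2$ at infinity. Hence $\Gamma=a^2(1-\mu^2)-s^2$ is positive at large $\rho$.

At a zero of $\Gamma$ put $x=\mu a-b$. Then $0\le x\le1+c$ by (i) and (ii), and differentiation gives

$$
\frac{\rho\Gamma'}{2q}=(\mu-c)x^2-2s^2x+s^2\Big(\frac xa-h+c\Big).
$$

This is negative, because $(\mu-c)x^2\le s^2x$ and $x/a<1\le h-c$. At the last zero of $\Gamma$ we would have $\Gamma'\ge0$, so $\Gamma$ has no zero.

**(v) Integral bounds.** The exchange part of $\mathcal E(0)$ is $\mathcal E_{\rm ex}=\langle a^2+b^2\rangle/4\ge\langle ab\rangle/2=1$. Integrating $W_0'$ and $(\rho sU)'$ gives

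$$
\langle s^2a\rangle=h\langle U\rangle,\qquad\langle U(a+b)\rangle=2\langle s^2a\rangle .
$$

Therefore

$$
4\mathcal E_{\rm ex}-2h^2\langle s^2\rangle=\big\langle(a-hU)^2+(b-hU)^2\big\rangle>0. \tag{A1}
$$

## Appendix B: The coefficients $a_1$ and $b_1$

Take $\mathbf p=(-p,0)$, and put $C=(1+p^2)^{-1/2}$ and $S=pC$. Rescaling $y_1$ shows that $\mathcal E=e/C$. Here $4\pi e$ is the local minimum, near $\mathbf m_0$, of

$$
\int\Big[\tfrac12|\nabla\mathbf m|^2+2s^2(C\nu_1\partial_1\theta+\nu_2\partial_2\theta)-Ss^2\partial_1\phi+hU\Big]d^2y ,
$$

with $\boldsymbol\nu=(\sin\phi,-\cos\phi)$.

It is a minimum among all fields close to $\mathbf m_0$ in $H^1\cap L^\infty$. Indeed, for $\mathbf w=\mathbf m-\mathbf M_{\mathbf p}$ the excess energy is exactly $\frac12(\mathbf w,(\mathcal A-\lambda)\mathbf w)$. The normal component $-|\mathbf w|^2/2$ is of higher order, and a translation removes the zero modes.

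Writing $e=e_0+e_2S^2+e_4S^4+\dots$, we have

$$
e_0=\mathcal E_{\rm ex}-\tfrac12\langle s^2a\rangle,\qquad a_1=e_0+2e_2,\qquad b_1=\tfrac12e_0+2e_2-4e_4. \tag{B1}
$$

**The stiffness.** Consider fields with polar angle $\theta(\rho)$ and azimuth $\chi+\pi/2+Sd(\rho)\cos\chi$ at the point $(\rho\cos\chi,\ \rho\sin\chi+Sy(\rho))$. Put

$$
\tau=y',\qquad I=1+S\tau\sin\chi,\qquad\phi_\chi=1-Sd\sin\chi,\qquad\Pi=\rho d'-\tau\phi_\chi .
$$

Their energy density with respect to $\rho\,d\rho\,d\chi$ is

$$
\begin{aligned}
&\frac{a^2}{2I}+\frac{b^2}2\Big[I\phi_\chi^2+\frac{S^2\Pi^2\cos^2\chi}{I}\Big]+Ssb\big[I\phi_\chi\sin\chi-S\Pi\cos^2\chi\big]+hUI\\
&\qquad-s^2a\big[(1+C)\cos(Sd\cos\chi)-(1-C)\cos(2\chi+Sd\cos\chi)\big].
\end{aligned}
$$

Averaging over $\chi$, the $S^2$ coefficient is $\mathcal D/4-s^2/2+s^2a/2$, where

$$
\mathcal D=(a^2-b^2)\tau^2+b^2(d-\tau-\rho)^2+b^2(\rho d'-\tau-\rho)^2+2s^2ad^2\ge0 .
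$$

The $S^4$ coefficient is

$$
\tfrac1{16}\big[3a^2\tau^4+b^2\tau^2(\rho d'-\tau-d)^2\big]+s^2a\Big(\tfrac18-\tfrac3{16}d^2-\tfrac1{32}d^4\Big). \tag{B2}
$$

The term linear in $S$ couples only to perturbations $\delta\theta\propto\sin\chi$, $\delta\phi\propto\cos\chi$. This sector is invariant under the Hessian [7], and functions $y,d\in C_c^\infty(0,\infty)$ generate a dense subset of it. So $e_2$ is given exactly by minimizing over $y$ and $d$:

$$
a_1=\mathcal E_{\rm ex}-\tfrac12\langle s^2\rangle+\tfrac14\inf\langle\mathcal D\rangle . \tag{B3}
$$

Together with (A1), this gives $a_1>(1-h^{-2})\mathcal E_{\rm ex}$.

**The minimizer.** Put $\kappa=q^{-2}$, $d=\rho(1-f)$ and $\tau=-\rho\kappa N$. The Euler–Lagrange equations for $\langle\mathcal D\rangle$ become

$$
\rho f'=(1+\kappa)N-2f,\qquad(s^2N)'=2sa(\ell f-s\rho),\qquad\ell=s\rho-c. \tag{B4}
$$

By (iii), $|\ell|\le1$. Moreover $\ell$ changes sign only once, from positive to negative. Indeed, at a zero we have $c>0$ and $b=s^2/c$, so

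$$
\ell'=s(1-cq-a)\le s(1-1/c)<0 .
$$

System (B4) is a linear second-order equation for $f$, and $f=0$ is a subsolution. For a supersolution we take $N=4/3$, that is,

$$
F=\tfrac43(1-\bar\kappa),\qquad\bar\kappa=\rho^{-2}\int_0^\rho(1-\kappa)\tilde\rho\,d\tilde\rho .
$$

This is a supersolution if $4\bar\kappa\ell\le s\rho$. By (i), $q\le1+\rho\gamma$. Since $\gamma/\rho$ increases, integration gives

$$
\bar\kappa\le\frac{\rho\gamma}{2(1+\rho\gamma)}=\frac{s\rho}{2(1+\ell)},
$$

and the condition follows from $\ell\le1$. In the other direction, (ii) gives $\bar\kappa\ge\rho^2/4(1+\rho^2)$.

Solving between $0$ and $F$ on expanding intervals, we obtain a solution of (B4) with

$$
0\le f\le1+\frac1{3(1+\rho^2)}. \tag{B5}
$$

The function $s^2N$ has limits at both ends. They vanish, since otherwise $f$ would be unbounded. Hence

$$
s^2(N-1)=2\int_{-1}^c\ell(f-1)\,dc=2\int_c^1\ell(1-f)\,dc . \tag{B6}
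$$

Since $|\ell(f-1)|\le1$, this gives $N\ge-1$. For an upper bound we consider three regions.

- Where $\ell\le0$, the second integral gives $N\le4/3$.
- Where $\ell>0$ and $c\le2/5$, use $\ell/(1+\rho^2)\le U/2$ in the first integral. This gives $N-1\le(3-c)/6U\le13/18$.
- Where $\ell>0$ and $c\ge2/5$, use $\ell(1-f)\le\max(8/7-c,\ c/3)$ in the second integral. For $c\ge6/7$ the right side of (B6) is at most $s^2/3$. For $c\le6/7$ it is at most $(8/7-c)^2+1/147$. This convex function lies below the concave function $0.7s^2$ at $c=2/5$ and $c=6/7$, hence also in between.

Thus $N^2<3$ everywhere, and by (ii)

$$
\tau^2\le\kappa(1-\kappa)N^2<3/4 .
$$

These bounds make the corresponding field admissible for small $S$. They also justify expanding its energy under the integral. Since $\mathcal D$ is convex and the boundary terms vanish, this field attains the infimum in (B3).

**The nonlinear coefficient.** The energy of this field agrees with $e$ through order $S^2$, so its $S^4$ coefficient bounds $e_4$ from above. In the new variables,

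$$
2\mathcal D\ge s^2\big\{(1-\kappa^2)N^2+[(1+\kappa)N-2f]^2\big\}.
$$

Equations (B1) and (B2) therefore give

$$
b_1\ge\tfrac12\mathcal E_{\rm ex}-\tfrac12\langle s^2\rangle-\tfrac18\langle s^2(G_1+G_2)\rangle,
$$

where

$$
G_1=3\kappa N^2\tau^2-(1-\kappa^2)N^2,\qquad G_2=\tau^2(2f-N)^2-[(1+\kappa)N-2f]^2 .
$$

Using $1+\kappa\ge2\kappa^2$, we get $G_1\le N^2(3N^2-2)\kappa^2(1-\kappa)\le28/9$.

Next, $G_2\le0$ unless $0<N<2f$. In that case $G_2\le N^2(2f-N)^2/4\le f^4/4\le64/81$.

So $G_1+G_2<4$, and (A1) yields

$$
b_1>\tfrac12\mathcal E_{\rm ex}-\langle s^2\rangle>\tfrac12(1-4h^{-2})\mathcal E_{\rm ex}.
$$

This proves Eq. (6).

## Appendix C: Stability of the straight string

We first derive an identity that also holds for bent strings. Let $\mathbf n$ be a smooth texture of charge $-1$, and let $\mathbf p$ and a planar vector $\mathbf v$ depend on $z$. Let $P$ be the projection onto the tangent plane of $\mathbf n$, and set

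$$
L=P(\mathcal A-\lambda)-\mathbf n\times(\mathbf v\cdot\nabla),\qquad\boldsymbol\varphi_j=\partial_j\mathbf n,\qquad\eta=\partial_z\xi .
$$

The operator $L$ is symmetric on tangent fields. We abbreviate $\xi_j\boldsymbol\varphi_j$ as $\xi\boldsymbol\varphi$. For the decomposition (4), integration by parts gives

$$
\langle\mathbf u,L\mathbf u\rangle=Q(\eta,\mathbf u_\perp)+\langle2\mathbf u_\perp+\xi\boldsymbol\varphi,\ \xi L\boldsymbol\varphi\rangle, \tag{C1}
$$

where

$$
Q=\langle\mathbf u_\perp,L\mathbf u_\perp\rangle+\|\eta\boldsymbol\varphi\|_0^2+2\langle\partial_z\mathbf u_\perp,\eta\boldsymbol\varphi\rangle+2\langle\mathbf u_\perp,\eta\,(\partial_z-2D+2\mathbf e\times)\boldsymbol\varphi\rangle .
$$

There is no term in $\xi_i\eta_j$. Its coefficient would be $(D\boldsymbol\varphi_i,\boldsymbol\varphi_j)-(\boldsymbol\varphi_i,D\boldsymbol\varphi_j)+2(\boldsymbol\varphi_i,\mathbf e\times\boldsymbol\varphi_j)$, which vanishes by integration by parts in $\mathbf y$.

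For a straight string $\mathbf v=0$ and $L\boldsymbol\varphi_j=0$. Thus (5) says that $Q$ is coercive on $L^2\times H^1$, which is an open condition in $\mathbf p$.

Let $Q_k$ be the Fourier component of $Q$ in $z$. Second-order perturbation theory in $\mathbf p$ gives

$$
\min_{\mathbf u_\perp}Q_0=4\pi\,\eta\cdot\nabla_{\mathbf p}^2\mathcal E\,\eta . \tag{C2}
$$

So (5) implies $\sigma>0$ and $K>0$. It remains to prove (5) at $\mathbf p=0$.

We use the planar calibration identity of Refs. [8,9]. It expresses the excess energy of a field of charge $-1$ as

$$
\int\big(\tfrac12|\mathsf C|^2+\mu\det\mathsf C\big)\,d^2y .
$$

Here $\mathsf C$ is $\nabla\mathbf m$ minus the gradient of $\mathbf m_0$ at the point where $\mathbf m_0=\mathbf m$. The function $\mu$ of (iv) is evaluated at that same point.

Write $\mathbf u=-(\mathbf Y\cdot\nabla)\mathbf m_0$. Let $Y_{ij}$ be the $i$-component of the derivative of $\mathbf Y$ in direction $j$, in the cylindrical frame. The longitudinal Dzyaloshinskii–Moriya term is $2cab\,(\mathbf Y\times\partial_z\mathbf Y)_z$. Since $2cab=-(s^2)'/\rho$, we can integrate it by parts in $\rho$ and $z$. For compactly supported $\mathbf u$, the second variation then has the density

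$$
\begin{aligned}
&a^2Y_{\rho\rho}^2+b^2Y_{\chi\chi}^2+b^2Y_{\chi z}^2-2\mu ab\,Y_{\rho\rho}Y_{\chi\chi}+2sb\,Y_{\rho\rho}Y_{\chi z}\\
{}+{}&b^2Y_{\chi\rho}^2+a^2Y_{\rho\chi}^2+a^2Y_{\rho z}^2+2\mu ab\,Y_{\chi\rho}Y_{\rho\chi}-2sb\,Y_{\chi\rho}Y_{\rho z}.
\end{aligned}
$$

Each line is positive definite exactly when $\mu^2+s^2/a^2<1$, which is (iv). By density and lower semicontinuity, $Q_k$ is strictly positive for $k\ne0$. For $k=0$ it is positive by (C2), $a_1>0$ and planar coercivity.

Each $Q_k$ is a compact perturbation of a coercive form, because $h>1$ and $\lambda$ decays. So $Q_k$ is coercive, locally uniformly in $k$. For large $|k|$, the term

$$
\|\eta\boldsymbol\varphi+ik\mathbf u_\perp\|_0^2\gtrsim|\eta|^2+k^2\|\mathbf u_\perp\|_0^2
$$

dominates all indefinite terms. This proves (5) and completes the proof of Result 1.

## Appendix D: Approximate solution

Use the coordinates $\mathbf y=\mathbf x_\perp-\mathbf X^\varepsilon/\varepsilon$, where $\mathbf X^\varepsilon=\mathbf X+\varepsilon\mathbf X^{(1)}+\dots$. Put

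$$
\mathbf p=\partial_Z\mathbf X^\varepsilon,\qquad\mathbf v=\varepsilon\partial_T\mathbf X^\varepsilon,\qquad D_t=\partial_t-\mathbf v\cdot\nabla .
$$

We seek $\mathbf n$ as the normalization of $\mathbf M_{\mathbf p}+\varepsilon\mathbf u^{(1)}+\dots$, with coefficients depending on $(\mathbf y,Z,T)$. Its residual in Eq. (1) is the tangent field

$$
\mathbf R=P\mathcal A(\mathbf n-\mathbf e)+\mathbf n\times D_t\mathbf n .
$$

Let $J$ be the rotation by $\pi/2$. Integration by parts, together with the value $-1$ of the charge, gives the exact identity $(\partial_j\mathbf n,\mathbf R)=\varepsilon G_j$, where

$$
G_j=4\pi(J\partial_T\mathbf X^\varepsilon)_j+\partial_Z(\partial_j\mathbf n,\ \mathbf e\times\mathbf n-D\mathbf n)+\varepsilon(\partial_j\mathbf n,\mathbf n\times\partial_T\mathbf n).
$$

At $\varepsilon=0$ the product under $\partial_Z$ equals $4\pi\,\partial\mathcal E/\partial p_j$. So the leading term of $G$ is $4\pi[J\partial_T\mathbf X+\partial_Z\nabla_{\mathbf p}\mathcal E]$, which vanishes by Eq. (7).

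We proceed by induction. Suppose that $\mathbf R$ and $G$ are both $O(\varepsilon^k)$, as is true for $k=1$.

1. By the identity, the leading coefficient of $\mathbf R$ is orthogonal to the translation modes. By (5), the planar Hessian is invertible on their complement. A correction $\varepsilon^k\mathbf u^{(k)}$ therefore makes $\mathbf R=O(\varepsilon^{k+1})$, and keeps $G=O(\varepsilon^k)$.
2. Now add $\varepsilon^k\mathbf X^{(k)}$. This changes $\mathbf R$ only by $O(\varepsilon^{k+1})$, since $\mathbf M_{\mathbf p}$ is static for every $\mathbf p$. It cancels the leading term of $G$ if $\xi=\mathbf X^{(k)}$ solves

$$
J\partial_T\xi+\partial_Z(\mathsf K\partial_Z\xi)=g,\qquad\mathsf K=\nabla_{\mathbf p}^2\mathcal E(\partial_Z\mathbf X)>0, \tag{D1}
$$

with a known smooth source $g$ and zero initial data.

Solutions of (D1) obey

$$
\frac d{dT}\int\xi_Z\cdot\mathsf K\xi_Z=\int\xi_Z\cdot\mathsf K_T\xi_Z+2\int g_Z\cdot J\mathsf K\xi_Z,\qquad\frac d{dT}\int|\xi|^2=-2\int(\xi_Z\cdot J\mathsf K\xi_Z+\xi\cdot Jg). \tag{D2}
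$$

The same identities apply to each $\partial_T^j\xi$, and the equation converts one time derivative into two space derivatives. This bounds all Sobolev norms. Existence on $[0,T_0]$ follows by parabolic regularization.

After finitely many steps we have a texture $\mathbf n=\mathbf n^\varepsilon$ that satisfies (8). Its residual is $O(r)$ with $r=\varepsilon^{N+2}$, in all the Sobolev norms used below.

## Appendix E: Error estimate

Every $z$-derivative of $\mathbf n$, $\mathbf p$ or $\mathbf v$ gains a factor $\varepsilon$, and every $t$-derivative gains $\varepsilon^2$. Put

$$
\mathbf w=\mathbf m-\mathbf n,\qquad B=\mathcal A-\lambda,\qquad\mathbf g=P\mathcal A(\mathbf n-\mathbf e)=O(\varepsilon).
$$

Since $\mathbf m\times\mathbf n=-\mathbf m\times\mathbf w$, Eq. (1) becomes exactly

$$
D_t\mathbf w=\mathbf m\times B\mathbf w+\mathbf w\times\mathbf g+\mathbf n\times\mathbf R. \tag{E1}
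$$

We work on a subinterval of $[0,T_0/\varepsilon^2]$ on which $W=\sup_t\|\mathbf w\|_5\le\varepsilon^9$.

**Low norm.** Write $\mathbf w=\mathbf u-\frac12|\mathbf w|^2\mathbf n$ with $\mathbf u$ tangent. For tangent fields a dot denotes $P\partial_t$. Projecting (E1) gives

$$
\dot{\mathbf u}=\mathbf n\times L\mathbf u+\mathbf f,\qquad\|\mathbf f\|_1\lesssim W^2+r,
$$

with $L$ as in Appendix C. Differentiating the equation for $\mathbf n$ in $y_j$ gives $L\boldsymbol\varphi_j=-\mathbf n\times\dot{\boldsymbol\varphi}_j+O(r)$. Thus $L\boldsymbol\varphi_j=O(\varepsilon^2)$, and its time derivative is $O(\varepsilon^4)$.

Decompose $\mathbf u$ as in (4), and define

$$
[\mathbf u]^2=\|\mathbf u_\perp\|_1^2+\|\eta\|_0^2+\varepsilon^2\|\xi\|_0^2 .
$$

Then $\varepsilon\|\mathbf u\|_1\lesssim[\mathbf u]\lesssim\|\mathbf u\|_1$. By (C1) and polarization, $|\langle\mathbf u,L\mathbf u'\rangle|\lesssim[\mathbf u][\mathbf u']$.

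The form $Q$ is coercive. To see this, apply to $(\eta,\mathbf u_\perp)$ a quadratic partition of unity in $z$ with width $\varepsilon^{-1/2}$. The localization error is $O(\sqrt\varepsilon)$. On each piece, the coefficients and constraints differ by $O(\sqrt\varepsilon)$ from those of a stable straight string.

Consequently, for a large fixed $\Lambda$,

$$
\mathcal H=\langle\mathbf u,L\mathbf u\rangle-2\langle\mathbf n\times\mathbf u,\xi\dot{\boldsymbol\varphi}\rangle+\Lambda\varepsilon^2\|\xi\|_0^2
$$

is comparable to $[\mathbf u]^2$. The middle term accounts for the slow change of the zero modes, as in Kato's adiabatic theorem [16]. We now estimate $d\mathcal H/dt$.

First,

$$
\frac d{dt}\langle\mathbf u,L\mathbf u\rangle=\langle\mathbf u,\dot L\mathbf u\rangle+2\langle L\mathbf u,\mathbf f\rangle,
$$

where $\dot L$ is a second-order operator with $O(\varepsilon^2)$ coefficients. At frozen $\xi$, the time derivative of $L(\xi\boldsymbol\varphi)=\xi L\boldsymbol\varphi+[L,\xi]\boldsymbol\varphi$ has $H^{-1}$ norm $O(\varepsilon^2[\mathbf u])$. At frozen $\xi$, the time derivative of $\langle\xi\boldsymbol\varphi,L(\xi\boldsymbol\varphi)\rangle$ is $O(\varepsilon^2[\mathbf u]^2)$ by (C1). Hence

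$$
\langle\mathbf u,\dot L\mathbf u\rangle=-2\langle L\mathbf u,\xi\dot{\boldsymbol\varphi}\rangle+O(\varepsilon^2[\mathbf u]^2). \tag{E2}
$$

Second, differentiate $(\mathbf n\times\boldsymbol\varphi_j,\mathbf u)=-4\pi\epsilon_{jk}\xi_k$ in time and pair the result with a function of $z$. The bound on $\langle\mathbf u,L\mathbf u'\rangle$ gives, for every $\zeta(z)$,

$$
\Big|\int\zeta\cdot\dot\xi\,dz\Big|\lesssim\big(\|\partial_z\zeta\|_0+\varepsilon\|\zeta\|_0\big)[\mathbf u]+\|\zeta\|_0\|\mathbf f\|_0. \tag{E3}
$$

Substitute $L\mathbf u=-\mathbf n\times(\dot{\mathbf u}-\mathbf f)$ in (E2). The term containing $\dot{\mathbf u}$ cancels against the derivative of the middle term of $\mathcal H$.

The remaining terms containing $\dot\xi$ are bounded by (E3), with $\zeta_j=(\mathbf n\times\mathbf u,\dot{\boldsymbol\varphi}_j)$ and with $\zeta=\varepsilon^2\xi$. In both cases $\|\partial_z\zeta\|_0+\varepsilon\|\zeta\|_0\lesssim\varepsilon^2[\mathbf u]$. The term containing $\ddot{\boldsymbol\varphi}$ is $O(\varepsilon^4\|\mathbf u\|_0\|\xi\|_0)$. Therefore

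$$
\frac{d\mathcal H}{dt}\lesssim\varepsilon^2\mathcal H+\mathcal H^{1/2}\|\mathbf f\|_1 .
$$

Gronwall's inequality over the time $T_0/\varepsilon^2$ gives

$$
\sup_t\|\mathbf w\|_0\lesssim\varepsilon^{-1}\|\mathbf w(0)\|_5+\varepsilon^{-3}(W^2+r). \tag{E4}
$$

**High norm.** Let $\mathbf w_j=\partial_t^j\mathbf w$. Equation (E1) determines the part of $\Delta\mathbf w$ tangent to $\mathbf m$. The constraint $\mathbf m\cdot\mathbf w=|\mathbf w|^2/2$ shows that the normal part contains only first derivatives of $\mathbf w$. Using this for $\mathbf w$ and for $\mathbf w_1$, we get

$$
\|\mathbf w_1\|_3+\|\mathbf w_2\|_1\lesssim\|\mathbf w\|_5+r,\qquad\|\mathbf w\|_5\lesssim\|\mathbf w_2\|_1+\|\mathbf w\|_4+r .
$$

Two time derivatives of (E1) give

$$
D_t\mathbf w_2=\mathbf m\times B\mathbf w_2+\mathbf w_2\times\mathbf g+\mathbf F,\qquad\|\mathbf F\|_1\lesssim\varepsilon^2\|\mathbf w\|_5+r .
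$$

The bound on $\mathbf F$ holds because each of its terms, apart from the residual, contains a time derivative of a coefficient or is quadratic in $\mathbf w$. We also use that $H^3$ functions are multipliers on $H^1$.

Pair this equation with $B\mathbf w_2$. The first term on the right drops out. The second-order part of the second term cancels as well. The commutator $[B,\mathbf v\cdot\nabla]$ has $O(\varepsilon^2)$ coefficients, except for an $O(\varepsilon)$ multiplication operator. Thus

$$
\frac d{dt}\langle\mathbf w_2,B\mathbf w_2\rangle\lesssim\varepsilon^2\|\mathbf w\|_5^2+\|\mathbf w\|_4^2+\varepsilon^{-2}r^2 .
$$

Interpolation gives $\|\mathbf w\|_4^2\lesssim\varepsilon^2\|\mathbf w\|_5^2+\varepsilon^{-8}\|\mathbf w\|_0^2$. Since $B$ is elliptic, Gronwall's inequality yields

$$
W\lesssim\|\mathbf w(0)\|_5+\varepsilon^{-5}\sup_t\|\mathbf w\|_0+\varepsilon^{-2}r .
$$

Combining this with (E4), we get $W\lesssim\varepsilon^{N-6}+\varepsilon^{-8}W^2$. The last term can be absorbed, because $W\le\varepsilon^9$. So $W\lesssim\varepsilon^{N-6}\ll\varepsilon^9$, and the estimate extends to the whole interval.

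**Existence and uniqueness.** Add the damping term $\alpha\,\mathbf m\times[\mathbf m\times\mathcal A(\mathbf m-\mathbf e)]$ to Eq. (1), with $0<\alpha\le r$. The equation is then parabolic, and its smooth solution continues as long as $W$ is bounded.

In the high-norm estimate the damping contributes $-2\alpha\|\mathbf m\times B\mathbf w_2\|_0^2\le0$. Its other contributions fit into the bounds on $\mathbf f$ and $\mathbf F$. The estimates are therefore uniform in $\alpha$, and the limit $\alpha\to0$ gives a solution satisfying (9).

For two solutions, (E1) holds with $\mathbf R=0$. Pairing it with $\mathcal A\mathbf w$ gives $\frac d{dt}\langle\mathbf w,\mathcal A\mathbf w\rangle\lesssim\|\mathbf w\|_1^2$. Since $\mathcal A$ is coercive for $h>1$, the solution is unique. This proves Result 2.

## Appendix F: Weakly nonlinear limit

We follow the standard argument for cubic nonlinearities [17]. Substitute

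$$
\psi=\delta(A+\delta A_1+\delta^2A_2)e^{i(Z-a_1T)}
$$

in Eq. (7). By phase invariance no other harmonics appear. The order $\delta^3$ is the NLSE. The next two orders are linear Schrödinger equations for $A_1$ and $A_2$, solvable on $[0,\tau_0]$. The residual is then $O(\delta^{11/2})$ in every Sobolev norm.

Let $\xi$ be the deviation from this approximation, with $\xi=0$ initially, and assume $\|\xi\|_5\le\delta$. Then $\partial_T^2\xi$ obeys (D1), with $\mathsf K$ evaluated on the exact solution. Since $\mathcal E$ is even in $\mathbf p$,

$$
\mathsf K=a_1+O(\delta^2),\qquad\mathsf K_T=O(\delta^2),\qquad\|g\|_1\lesssim\delta^2\|\xi\|_5+\delta^{11/2}.
$$

Consider

$$
\mathcal N=\int\big(|\xi|^2+\xi_{TTZ}\cdot\mathsf K\xi_{TTZ}\big)\,dZ .
$$

Up to the residual, $\mathcal N$ is equivalent to $\|\xi\|_5^2$. The identities (D2) give $d\mathcal N/dT\lesssim\delta^2\mathcal N+\delta^9$. Hence $\|\xi\|_5\lesssim\delta^{7/2}$ for $T\le\tau_0/\delta^2$, which closes the assumption.

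Higher time derivatives obey linear estimates of the same form. Existence follows by parabolic regularization. This proves Result 3.
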